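\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
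\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Lefschetz theorems for coverings with bounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety of dimension at least $3$ over an algebraically closed field of positive characteristic, and let $D$ be an effective divisor. We show that if $Y$ is a general hypersurface section of large degree $e$, then every covering of $Y$ with ramification bounded by $D|_Y$ extends uniquely to a covering of $X$ with ramification bounded by $(1+O(1/e))D$. The error term vanishes for tame coverings and for representations of bounded rank. Thus the tame Lefschetz theorem of Esnault and Kindler extends to varieties without a good compactification, and the abelian Lefschetz theorem of Kerz and Saito extends to every rank. On projective space the error has order exactly $1/e$, so the full non-abelian analogue of the latter theorem is false.
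\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X\subset\P^m_k$ be a normal projective variety, and let $D$ be an effective Weil divisor on $X$. The coverings of $X$ whose conductor at each prime divisor $Z$ is at most $\mult_ZD$ form a Galois category (Definition~\ref{defn:conductor}). We denote its fundamental group by $\pi_1(X,D)$ and suppress base points. Conductor at most $1$ means tame ramification. Accordingly we write $D=T+D'$, where $T$ is the sum of the components of multiplicity one. If $Y$ is a normal prime Cartier divisor which is not a component of $D$, restriction of coverings defines a homomorphism
\begin{equation}\label{eq:main}
\pi_1(Y,D|_Y)\longrightarrow\pi_1(X,D).
\end{equation}
Our main result makes no assumption on the singularities of $D$, and none beyond normality on those of $X$.

\begin{Theorem}\label{thm:main}
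Assume $\dim X\ge3$. There is a constant $\kappa>0$, depending only on $X\subset\P^m_k$ and $D$, such that the following holds for every $e\ge\kappa$ and every $Y$ in a dense open set of hypersurface sections of degree $e$. Put $D_e=T+(1+\kappa/e)D'$.
\begin{enumerate}
\item Every covering of $Y$ with ramification bounded by $D|_Y$ extends, uniquely up to unique isomorphism, to a covering of $X$ with ramification bounded by $D_e$. The natural projection from $\pi_1(X,D_e)$ to $\pi_1(X,D)$ factors through \eqref{eq:main} as
\[
\pi_1(X,D_e)\twoheadrightarrow\pi_1(Y,D|_Y)\twoheadrightarrow\pi_1(X,D).
\]
\item If $D$ is reduced, then \eqref{eq:main} is an isomorphism.
\item If $e\ge\kappa r$, then for every prime $\ell\ne p$ the map \eqref{eq:main} induces an equivalence between the categories of continuous representations of rank $\le r$ over $\overline{\Q}_\ell$, and likewise over $\overline{\F}_\ell$.
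\end{enumerate}
\end{Theorem}

For $X$ regular and $D$ a strict normal crossings divisor, (b) is the theorem of Esnault and Kindler \cite[Thm.~1.1]{EK}, which holds over any field and for any regular ample $Y$ transversal to $D$. They ask for a version without a good compactification, a setting in which Drinfeld had proved surjectivity for curves \cite[App.~C]{Dri}. They also ask for Lefschetz theorems with bounded wild ramification. Theorem~\ref{thm:main} provides both. The case $r=1$ of (c) says that \eqref{eq:main} is an isomorphism on abelianizations. This is due to Kerz and Saito \cite[Thm.~1.1]{KSa} when $X$ is smooth and $\Supp D$ has strict normal crossings. For $D=0$ and $X$ normal, an abelian theorem was obtained under further conditions by Ghosh and Krishna \cite{GK}.

On a smooth variety the hypotheses on $Y$ can be made explicit.

\begin{Theorem}\label{thm:smooth}
Let $X$ be smooth of dimension $\ge3$. Let $T$ be a strict normal crossings divisor, $\Gamma$ an effective divisor having no component in common with $T$, and $D=T+\Gamma$. There is an effective divisor $F$ with the following property. Let $Y\not\subset\Supp D$ be a smooth connected divisor such that $Y+T$ has strict normal crossings, $T|_Y$ and $\Gamma|_Y$ have no common component, and $Y-\Gamma$ is ample. Then:
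\begin{enumerate}
\item restriction to $Y$ is fully faithful on coverings with ramification bounded by $D$;
\item if $\eps>0$ and $\eps(Y-\Gamma)-F-\Gamma$ is nef, every covering of $Y$ with ramification bounded by $D|_Y$ extends to a covering of $X$ with ramification bounded by $T+(1+\eps)\Gamma$.
\end{enumerate}
If $X$ is a projective space and $T=0$, one can take $F=0$.
\end{Theorem}

For $\Gamma=0$ this is the ample case of \cite[Thm.~1.1(b)]{EK} over $k$.

For reduced $D$, the group $\pi_1(X,D)$ tests tameness only at the divisors of $X$, as in \cite{Dri}. For the intrinsic tame fundamental group of Kerz and Schmidt \cite{KSc} we obtain the following, without resolution of singularities.

\begin{Corollary}\label{cor:tame}
Every smooth quasi-projective variety $U$ of dimension $\ge3$ has a normal projective compactification $X$ such that
\[
\pi_1^{\tame}(U\cap Y)\longrightarrow\pi_1^{\tame}(U)
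\]
is an isomorphism for a general hypersurface section $Y$ of large degree. Every normal projective compactification dominating $X$ has the same property.
\end{Corollary}

Not every compactification will do (Remark~\ref{rmk:bad}).

Kerz and Saito expected a non-commutative analogue of their theorem \cite[\S1]{KSa}. The most natural one would be that \eqref{eq:main} is an isomorphism for all sufficiently ample $Y$. This is false, and the order $1/e$ in Theorem~\ref{thm:main} is optimal.

\begin{Theorem}\label{thm:counter}
Let $X=\P^n_k$ with $n\ge3$, let $Z$ be a hyperplane, and let $D=dZ$ with $d\ge3$. Let $Y$ be any smooth hypersurface of degree $e\ge d+2$ which is transversal to $Z$. Then \eqref{eq:main} is not injective. More precisely, the smallest real number $d'\ge d$ such that every covering of $Y$ with ramification bounded by $D|_Y$ extends to one of $X$ with ramification bounded by $d'Z$ satisfies
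\[
d+\frac{d-2}{e-1}\ \le\ d'\ \le\ d+\frac{d^2}{e-d}.
\]
\end{Theorem}

The substance of Theorems~\ref{thm:main} and \ref{thm:smooth} is the existence of the extension. The wild Lefschetz theorems of Esnault--Srinivas \cite{ES} and Hu--Teyssier \cite{HT} concern the other half of the problem, namely the preservation of monodromy groups under restriction. For Lefschetz theorems in which the wild ramification is prescribed by fixed branch data, see \cite{BKP}.

\medskip

As in \cite{EK}, which builds on \cite{GM} and \cite{SGA2}, we lift a covering to a formal neighborhood of $Y$ and then algebraize. A wild covering has no canonical lift to the completion of $X$ along $Y$. We show that it has one once $Y\cap\Delta$ is blown up, for a divisor $\Delta$ independent of $Y$. The normal bundle of $Y$ remains ample, so the lift is algebraic. The new neighborhood misses the strict transform of $\Delta$, and we bound the ramification there by an intersection-theoretic estimate. The blow-up is modelled on the dilatations used in the ramification theory of Abbes and Saito \cite{AS,Sai}. Passing to a modified neighborhood with positive normal bundle is in the spirit of Nori's weak Lefschetz theorem \cite{Nor}.

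Section~\ref{sec:conductor} treats conductors. In Section~\ref{sec:retraction} we construct local retractions onto $Y$, and in Section~\ref{sec:extension} we use them to extend coverings. Theorems~\ref{thm:main} and \ref{thm:smooth} are proved in Section~\ref{sec:proof}, Corollary~\ref{cor:tame} in Section~\ref{sec:tame}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:comments} records what is left open.

\section{Coverings with bounded ramification}\label{sec:conductor}

Let $X$ be a normal variety of dimension $n$ with function field $K$. A \emph{covering} of $X$ is the normalization $V\to X$ of $X$ in a finite \'etale $K$-algebra $L$. For $z\in X$ we write $P_z$ for the integral closure of $\cO_{X,z}$ in $L$. We identify prime divisors with their generic points. Pull-backs and restrictions of coverings are always normalized.

Let $x=(x_1,\dots,x_n)$ be a separating transcendence basis of $K/k$, and let $h=(h_1,\dots,h_n)$ be variables. As $L$ is \'etale over $k(x)$, there is a unique $k$-algebra homomorphism
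\[
\tau_x\colon L\to L[[h]],\qquad \tau_x(b)=\sum_{\nu}\partial^{[\nu]}b\cdot h^\nu,
\]
with $\tau_x(b)\equiv b$ modulo $(h)$ and $\tau_x(x_i)=x_i+h_i$. For $g\in K$ let $\tau_{x,g}$ be the map obtained by replacing $h$ with $gh$. Such a map \emph{preserves} a subring $P$ if it sends $P$ into $P[[h]]$. It then preserves all localizations of $P$. We call $x$ a \emph{coordinate system} at $z$ if it defines an \'etale map to $\A^n$ near $z$. In that case $\tau_x$ preserves $\cO_{X,z}$, and also $P_z$ if $V$ is \'etale over $z$.

Fix a prime divisor $Z$, and let $w$ run through the extensions of its normalized valuation to the factors of $L$. For a real number $r$ put
\[
w_r\Bigl(\sum b_\nu h^\nu\Bigr)=\inf_\nu\bigl(w(b_\nu)+r|\nu|\bigr).
\]
The series with $w_r>-\infty$ form a ring. On it $w_r$ is a valuation, being the limit of the Gauss valuations $w_{r'}$ as $r'$ decreases to $r$.

\begin{Lemma}\label{lem:radius}
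\leavevmode
\begin{enumerate}
\item For any $x$, $w$ and $b\in L$, one has $w_r(\tau_xb)>-\infty$ for $r\gg0$.
\item Let $x$ be a coordinate system at $Z$ and let $r\ge1$. The following conditions are equivalent and independent of $x$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w_r(\tau_xb)\ge0$ for all $w$ and all $b\in P_Z$;
\item $w_r(\tau_xb)>-\infty$ for all $w$ and all $b$ in a given set of generators of the $K$-algebra $L$.
\end{enumerate}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $t$ be a uniformizer at $Z$.

(a) This is Eisenstein's theorem. Expanding a separable equation of $b$ over $k[x]$ shows that $y=\tau_xb-b$ satisfies $y=\Psi(h,y)$ for a polynomial $\Psi\in(h,y^2)L[h,y]$. Substitute $y=t^ay'$ and $h=t^rh'$ with $r\gg a\gg0$. The equation for $y'$ has the same shape and has $w$-integral coefficients, hence so does its solution.

(b) The series $\tau_x(t)/t$ has constant term $1$ and $w_r\ge0$, so the same holds for its inverse. Thus $w_r\circ\tau_x>-\infty$ on $K$, and (i) implies (ii). If (ii) holds, $w_r\circ\tau_x$ is a valuation on a factor of $L$. It is nonnegative on $\cO_{X,Z}$, hence on $P_Z$. Finally, if $x'$ is another coordinate system, $\tau_{x'}$ is obtained from $\tau_x$ by substituting $\tau_{x'}(x_i)-x_i\in(h)\cO_{X,Z}[[h]]$ for $h_i$. This preserves (i).
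\end{proof}

\begin{Definition}\label{defn:conductor}
The \emph{conductor} $c_Z(V)$ is $0$ if $V$ is unramified at $Z$. Otherwise it is the smallest $r\ge1$ satisfying the conditions of Lemma~\ref{lem:radius}(b). Let $D$ be a Weil divisor with real multiplicities in $\{0\}\cup[1,\infty)$. We say that $V$ has \emph{ramification bounded by $D$} if $c_Z(V)\le\mult_ZD$ for all $Z$. We write $\Rev^D(X)$ for the category of such coverings.
\end{Definition}

By purity of the branch locus these coverings are \'etale over $X^{\sm}\setminus\Supp D$. By condition (ii), $\Rev^D(X)$ is stable under sums, products and subquotients. It is therefore the category of finite sets with a continuous action of a quotient $\pi_1(X,D)$ of $\pi_1(X^{\sm}\setminus\Supp D)$.

Let $x$ be a coordinate system at $Z$ in which $x_1$ is a uniformizer. The completion of $K$ is $k(Z)((x_1))$, for the coefficient field containing $k(x_2,\dots,x_n)$. Put $K_x=\overline{k(Z)}((x_1))$. This is the completion of a purely inseparable extension of the maximal unramified extension, so its absolute Galois group is the inertia group at $Z$.

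\begin{Lemma}\label{lem:breaks}
Assume that $V$ is ramified at $Z$. Let $\lambda_x\ge0$ be the largest break, in the upper numbering, of the splitting field of $L\otimes_KK_x$. Then $c_Z(V)=1+\sup_x\lambda_x$. In particular, a covering is tamely ramified at $Z$ if and only if its conductor is at most $1$.
\end{Lemma}

\begin{proof}
Define $c_x$ like $c_Z(V)$, but after setting $h_2=\dots=h_n=0$, so that only the operators $\partial_1^{[j]}$ occur. Replacing $x_i$ by $x_i-a_ix_1$ for $i\ge2$, with $a_i\in k$, replaces $\partial_1^{[j]}$ by $\sum_{|\nu|=j}a^\nu\partial^{[\nu]}$, where $a_1=1$. As $k$ is infinite, these operators span the same $k$-vector space as the $\partial^{[\nu]}$ with $|\nu|=j$. Hence $c_Z(V)=\sup_xc_x$.

The one-variable Taylor map $\tau$ extends to $K_x$ and to its finite separable extensions. By the argument of Lemma~\ref{lem:radius}(b), we may compute $c_x$ on the splitting field $\overline{k(Z)}((z))$. Let $G$ be its Galois group and write $x_1=\varphi(z)$. Then $\tau(z)-z$ is the compositional inverse of
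\[
\psi(y)=\varphi(z+y)-\varphi(z)=(\text{unit})\cdot\prod_{g\in G}\bigl(y-(gz-z)\bigr).
\]
Put $i=\max_{g\ne1}w(gz-z)$. The largest open disc about $0$ on which $\psi$ is injective is $w(y)>i$. It is mapped isomorphically onto the disc $w(h_1)>\rho$, where $\rho=\sum_{g\in G}\min(i,w(gz-z))$. So the latter is the largest open disc on which the inverse series converges with values in the open unit disc. By \cite[IV, \S3, Lemma~3]{Ser} we have $\rho=1+\lambda_x$. Thus $c_x=1+\lambda_x$.
\end{proof}

\begin{Lemma}\label{lem:pullback}
Let $g\colon X_1\to X$ be a morphism of smooth varieties whose image is not contained in $\Supp D$. Then pull-back maps $\Rev^D(X)$ to $\Rev^{g^*D}(X_1)$. Conversely, a covering which is \'etale outside $D$ lies in $\Rev^D(X)$ if its pull-back lies in $\Rev^{g^*D}(X_1)$ for all such $g$ with $X_1$ a curve.
\end{Lemma}

\begin{proof}
Let $Z_1$ be a component of $g^*D$, of multiplicity $r$, and let $z$ be the image of its generic point. Choose coordinate systems $x$ at $z$ and $x'$ at $Z_1$. For $b\in P_z$, the poles of $\partial^{[\nu]}b$ near $z$ are bounded by $\lceil|\nu|D\rceil$. Hence
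\[
\tau_{x'}(g^*b)=\sum_\nu g^*(\partial^{[\nu]}b)\,\bigl(\tau_{x'}(g^*x)-g^*x\bigr)^\nu
\]
has $w_r>-\infty$ at $Z_1$. The elements $g^*b$ generate the algebra of the pull-back, so Lemma~\ref{lem:radius}(b) applies.

Conversely, suppose $c_Z(V)>d=\mult_ZD$. The proof of Lemma~\ref{lem:breaks} gives $x$, $w$, $j$ and $b\in P_Z$ with $w(\partial_1^{[j]}b)<-dj$. This inequality can be read off from the orders along $Z$ of the coefficients of the characteristic polynomial of $\partial_1^{[j]}b$. It therefore persists on the curve through a general point of $Z$ on which $x_2,\dots,x_n$ are constant.
\end{proof}

If $Y$ is a normal prime Cartier divisor on a normal variety $X$, then $Y^{\sm}\subset X^{\sm}$. So for $Y\not\subset\Supp D$ the divisor $D|_Y$ is defined, and Lemma~\ref{lem:pullback} yields \eqref{eq:main}.

\begin{Remark}
The invariant $c_Z$ is not new. By the last two lemmas, on a smooth variety our condition can be tested on curves with the classical ramification filtration. Thus $\pi_1(X,D)$ is a group of the kind considered by Hiranouchi \cite{Hir}, and its abelianization is the group of \cite{KSa}. Curves also detect the non-logarithmic conductor of \cite{AS}, see \cite{Hu}, so $c_Z$ agrees with it for ramified coverings. For its relation with radii of convergence see \cite{Xia}. We do not use these comparisons.
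\end{Remark}

The next lemma is how a bound on the conductor is used. It says that two nearby maps to $X$ pull back the integral closure in the same way.

\begin{Lemma}\label{lem:integral}
Let $z\in X$ be a smooth point and $\cO=\cO_{X,z}$. Assume that near $z$ the ramification of $V$ is bounded by $\Div\gamma$, with $0\ne\gamma\in\cO$. Let $\Lambda_0\subset\Lambda_1$ be $k$-algebras and $y$ a finite set of variables. Let $\phi,\phi'\colon P_z\to\Lambda_1[[y]]$ be $k$-algebra homomorphisms, congruent modulo $(y)$, such that $\phi(\gamma)$ is invertible and such that $\phi(P_z)$ and $\phi'(\cO)$ lie in $\Lambda_0[[y]]$. Assume that
\[
\phi'(a)-\phi(a)\in\phi(\gamma)\,(y)\,\Lambda_0[[y]]
\]
holds either for all $a\in\cO$, or, if $\Div\gamma$ is a smooth divisor through $z$, for $a=\gamma$. Then $\phi'(P_z)\subset\Lambda_0[[y]]$.
\end{Lemma}

\begin{proof}
In the first case let $x$ be a coordinate system at $z$. The map $\tau=\tau_{x,\gamma}$ preserves $P_Z$ for every $Z\ni z$, hence preserves $P_z=\bigcap_{Z\ni z}P_Z$. Write $\phi'(x_i)=\phi(x_i)+\phi(\gamma)\zeta_i$ with $\zeta_i\in(y)\Lambda_0[[y]]$. Applying $\phi$ to the coefficients of $\tau(b)$ and substituting $\zeta$ for $h$ defines a homomorphism $\phi''\colon P_z\to\Lambda_0[[y]]$. It agrees with $\phi'$ modulo $(y)$ and on the $x_i$. As $P_z[1/\gamma]$ is formally \'etale over $k[x]$, we get $\phi''=\phi'$.

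In the second case take $x_1=\gamma$, and obtain $\tau$ from $\tau_x$ by replacing only $h_1$ with $\gamma h_1$. By Lemma~\ref{lem:breaks}, $V$ is tame along $\Div\gamma$. \'Etale locally at the generic point of this divisor it is thus given by roots $\gamma^{1/l}$ with $p\nmid l$, and $\tau(\gamma^{1/l})=\gamma^{1/l}(1+h_1)^{1/l}$. So $\tau$ preserves $P_z$, and we conclude as before.
\end{proof}

\section{Retractions onto a hypersurface}\label{sec:retraction}

From now on $X\subset\P^m_k$ is normal and projective of dimension $n\ge3$, and $T$ is a reduced Weil divisor with ideal $I_T$. A \emph{flow} on an open subset $\Spec A$ of $X$ is a $k$-algebra homomorphism
\[
\Phi\colon A\to A[[h]],\qquad\Phi(a)=a+\theta(a)h+\cdots,
\]
in one variable $h$, such that $\Phi(I_T)\subset I_TA[[h]]$. Flows can be composed, rescaled by elements of $A$, and localized. Hence the derivations $\theta$ which occur form an $A$-module $\Theta(A)$.

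\begin{Definition}
Let $Y$ and $J$ be effective Cartier divisors. We say that $Y$ is \emph{transversal up to $J$} if $Y$ is covered by open subsets $\Spec A$ of $X$ on which $Y=\Div f$ and $J=\Div\eta$, with $\eta\equiv\theta(f)$ modulo $f$ for some $\theta\in\Theta(A)$.
\end{Definition}

If $X$ and $Y$ are smooth and $Y+T$ has strict normal crossings, then $Y$ is transversal up to $0$: use the Taylor map in the direction of $f$, for a coordinate system containing $f$ and the equations of the components of $T$. In general we need a Bertini theorem which is uniform in the degree. Let $\Sigma$ be the union of the singular loci of $X$ and $T$. It has codimension $\ge2$ in $X$.

\begin{Lemma}\label{lem:bertini}
There is an integer $l_0$ such that, for every $e\ge1$, a general hypersurface section of degree $e$ is transversal up to every $J$ with $\cO_X(-J)\subset I_\Sigma^{l_0}$.
\end{Lemma}

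\begin{proof}
It suffices to treat a standard affine chart $\Spec A\subset\Spec k[y_1,\dots,y_m]$ of $X$. Let $z\notin\Sigma$ be a closed point of it. We claim that the values of $\Theta(A)$ at $z$ contain the tangent space of $X$ if $z\notin T$, and that of $T$ if $z\in T$.

Choose $g\in A$ with $g(z)\ne0$ and a coordinate system $x$ on $\Spec A_g$, with $I_TA_g=A_g$ if $z\notin T$ and $I_TA_g=x_1A_g$ if $z\in T$. Fix an index $i$, with $i\ge2$ if $z\in T$. Let $\Phi$ be obtained from $\tau_{x,g^l}$ by setting all variables but $h_i$ equal to zero. Apply Lemma~\ref{lem:radius}(a) to the $y_j$ and the components of $\Div g$. Since $A$ is normal, it shows that for $l\gg0$ the map $\Phi$ preserves $A$ and is the identity modulo $g$. For $a\in I_T$, the non-constant coefficients of $\Phi(a)$ then lie in $gA\cap I_TA_g\subset I_T$. So $g^l\partial_i\in\Theta(A)$, which proves the claim.

Let $\mathbb{B}$ be the affine space of polynomials $f$ of degree $\le e$ in $y$. Let $\mathcal Z\subset\Spec A\times\mathbb{B}$ be defined by the equations $f=0$ and $\theta(f)=0$, $\theta\in\Theta(A)$. The morphism
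\[
\Spec A\times\mathbb{B}\to\Spec A\times\A^{m+1},\qquad(z,f)\mapsto\Bigl(z,f(z),\frac{\partial f}{\partial y_1}(z),\dots,\frac{\partial f}{\partial y_m}(z)\Bigr)
\]
is a surjection of vector bundles, hence flat. The scheme $\mathcal Z$ is the preimage of the scheme $\mathcal Z_1$ defined by $a_0=0$ and $\sum_ja_j\theta(y_j)=0$, and $\mathcal Z_1$ does not depend on $e$. Choose $l_0$ such that $I_\Sigma^{l_0}$ kills the $I_\Sigma$-power torsion of $\cO_{\mathcal Z_1}$. By flatness it kills that of $\cO_{\mathcal Z}$.

By the claim, the fiber of $\mathcal Z$ over $z\notin\Sigma$ has codimension $\ge n+1$ in $\mathbb{B}$ if $z\notin T$, and $\ge n$ if $z\in T$. So the part of $\mathcal Z$ outside $\Sigma$ does not dominate $\mathbb{B}$. Over a dense open subset of $\mathbb{B}$, the whole of $\cO_{\mathcal Z}$ is therefore killed by $I_\Sigma^{l_0}$. For $f$ in this subset we get $I_\Sigma^{l_0}\subset fA+\{\theta(f):\theta\in\Theta(A)\}$. The lemma follows by localization.
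\end{proof}

\begin{Definition}\label{defn:admissible}
Let $J\le\Gamma$ be effective Cartier divisors having no component in common with $T$, and put $\Delta=\Gamma+J$. Let $Y$ be a normal prime Cartier divisor which is not a component of $T+\Gamma$. The triple $(Y,\Gamma,J)$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $Y$ is transversal up to $J$;
\item $T|_Y$ is reduced and has no component in common with $\Gamma|_Y$;
\item $N=Y-\Delta$ is ample.
\end{enumerate}
\end{Definition}

Fix an admissible triple. On a small open subset $\Spec A$ meeting $Y$, let $f,\gamma,\eta$ and $\delta=\gamma\eta$ be equations of $Y,\Gamma,J$ and $\Delta$. Put
\[
B=A/f,\qquad A'=A[u]/(\delta u-f).
\]
Let $\widehat{A'}$ be the $u$-adic completion of $A'$, and write $\bar a$ for the image in $B$ of $a\in A$. As $f,\delta$ is a regular sequence, $A'=A[f/\delta]$ is a domain, and $A'/u=B$. Hence any $k$-algebra section $\sigma\colon B\to\widehat{A'}$ identifies $\widehat{A'}$ with $B[[u]]$.

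For a point $\xi$ of codimension one in $\Spec B$, let $\gamma_\xi$ be an equation of $T+\Gamma$ in the regular local ring $\cO_{X,\xi}$. We call $\sigma$ a \emph{good retraction} if for every $\xi$ we have in $B_\xi[[u]]$
\begin{equation}\label{eq:good}
\sigma(\bar a)\equiv a\pmod{\gamma_\xi u}\qquad
\begin{cases}\text{for all }a\in\cO_{X,\xi}&\text{if }\xi\notin T,\\ \text{for }a=\gamma_\xi&\text{if }\xi\in T.\end{cases}
\end{equation}
In both cases $\sigma(\bar\gamma_\xi)$ is a unit multiple of $\gamma_\xi$. In the second case, by (ii), $\gamma_\xi$ defines smooth divisors of $X$ and of $Y$ at $\xi$. So the two cases match those of Lemma~\ref{lem:integral}.

\begin{Lemma}\label{lem:retraction}
Good retractions exist locally on $Y$.
\end{Lemma}

\begin{proof}
This is Newton's method in the form used by Tougeron and Elkik \cite{Elk}. Choose a flow $\Phi$ with $\theta(f)=\eta+cf$, $c\in A$. Substitute $h=\gamma\zeta$. Since $f=\delta u$ and $\delta$ divides $\gamma^2$, we have
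\[
\Phi(f)(\gamma\zeta)=\delta\cdot\bigl(u+\zeta+c\gamma u\zeta+\zeta^2\Psi(\zeta)\bigr)
\]
for some $\Psi\in A[[\zeta]]$. The second factor has a root $\zeta\in u\widehat{A'}$. The homomorphism $A\to\widehat{A'}$, $a\mapsto\Phi(a)(\gamma\zeta)$, kills $f$. It thus defines a section $\sigma$ with $\sigma(\bar a)\equiv a$ modulo $\gamma u$. This is \eqref{eq:good} for $\xi\notin T$. For $\xi\in T$, the element $\sigma(\bar\gamma_\xi)$ is a multiple of $\gamma_\xi$, because $\Phi$ preserves $I_T$. Reducing modulo $u$ shows that the factor is $1$ modulo $u$.
\end{proof}

\section{Formal lifting and algebraization}\label{sec:extension}

We keep the admissible triple. Let $\beta\colon X'\to X$ be the normalized blow-up of $Y\cap\Delta$. Write $\beta^*Y=Y'+E$ and $\beta^*\Delta=\Delta'+E$, where $E$ is the exceptional Cartier divisor. Then
\begin{equation}\label{eq:blowup}
Y'\cap\Delta'=\emptyset,\qquad Y'\sim\Delta'+\beta^*N.
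\end{equation}
Before normalization, the chart containing $Y'$ is $\Spec A'$. It is already normal along $u=0$, because $A'/u=B$ is normal. So $Y'\cong Y$, and the completion $\fX$ of $X'$ along $Y'$ is locally $\Spf\widehat{A'}$. There is exactly one exceptional prime divisor $E_\xi$ over each generic point $\xi$ of $Y\cap\Delta$, and there are no others. As $E_\xi$ passes through the point $\xi$ of $Y'$, the components of $\Delta'$ are the strict transforms of those of $\Delta$.

By \eqref{eq:blowup}, a multiple of $Y'$ is free of base points, and $\cO(Y')|_{Y'}\cong\cO(N)|_Y$ is ample. So no curve meeting $Y'$ has degree zero on $Y'$. The contraction $X'\to X''$ defined by $Y'$ is therefore an isomorphism near $Y'$, and $Y'$ is an ample divisor on the normal projective variety $X''$.

Let $W\in\Rev^{(T+\Gamma)|_Y}(Y)$, with $k(Y)$-algebra $M$. Let $\widetilde M$ be the unique finite \'etale lift of $M$ to the completion of $\cO_{X,Y}$, and let $C$ be the integral closure of $B$ in $M$. A good retraction $\sigma$ extends uniquely to a section $M\to\widetilde M$. It identifies $\widetilde M$ with $M[[u]]$, and so defines a finite $\widehat{A'}$-subalgebra $C[[u]]\subset\widetilde M$.

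\begin{Lemma}\label{lem:glue}
This subalgebra does not depend on $\sigma$. Hence these algebras glue to a coherent $\cO_\fX$-algebra $\fA$, functorial in $W$, on which $u$ is a non-zero-divisor and which satisfies $\fA|_{Y'}=\cO_W$.
\end{Lemma}

\begin{proof}
Identify $\widetilde M$ with $M[[u]]$ through $\sigma$, and let $\sigma'$ be another good retraction. For each $\xi$, apply Lemma~\ref{lem:integral} to the covering $W$ of $Y$ at $\xi$, with $\Lambda_0=C_\xi$, $\Lambda_1=M$, $\phi=\sigma$ and $\phi'=\sigma'$. Its hypothesis follows from \eqref{eq:good}. We get $\sigma'(C)\subset\bigcap_\xi C_\xi[[u]]=C[[u]]$. So the algebra defined by $\sigma'$ is contained in the one defined by $\sigma$, and they are equal by symmetry.
\end{proof}

The next statement is a case of Grothendieck's algebraization theorem \cite[XII]{SGA2}. We include the short proof.

\begin{Lemma}\label{lem:algebraize}
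The ring $R=\bigoplus_{j\ge0}H^0(\fX,\fA(jY'))$ is finite over the ring $S=\bigoplus_{j\ge0}H^0(X'',\cO(jY'))$. Over a neighborhood of $Y'$, the morphism $\Proj R\to X''$ is a covering whose completion is $\fA$.
\end{Lemma}

\begin{proof}
Let $s\in S_1$ define $Y'$. As $W$ is normal of dimension $\ge2$, the lemma of Enriques--Severi--Zariski gives $H^i(\cO_W(-jY'))=0$ for $i\le1$ and $j\gg0$. For fixed $j$ and $i\le1$, the transition maps between the finite-dimensional spaces $H^i(\fA(jY')/s^l)$ are therefore injective for $l\gg0$. So their limit $H^i(\fX,\fA(jY'))$ is finite-dimensional.

By Serre vanishing on $W$, the map $s\colon H^1(\fA((j-1)Y'))\to H^1(\fA(jY'))$ is surjective for $j\gg0$, hence bijective for $j\gg0$. Thus $R_j/sR_{j-1}=H^0(\cO_W(jY'))$ for $j\gg0$, and $R$ is finite over $S$ by the graded Nakayama lemma. The map from the completion of the sheaf $\widetilde R$ to $\fA$ is bijective modulo $s$. It is bijective because $s$ is a non-zero-divisor on $\fA$. Finally, $\Proj R$ is normal of pure dimension $n$ along its normal Cartier divisor $W$, and it is \'etale over the generic point of $Y'$.
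\end{proof}

Let $L\subset\widetilde M[1/u]$ be the $K$-algebra of this covering, and let $\Ex(W)$ be the normalization of $X$ in $L$. The covering $\Ex(W)$ is functorial in $W$, is unramified at $Y$, and restricts to $W$.

\begin{Proposition}\label{prop:extension}
\leavevmode
\begin{enumerate}
\item If $Z$ is not a component of $\Delta$, then $c_Z(\Ex(W))\le\mult_ZT$.
\item For $V\in\Rev^{T+\Gamma}(X)$ there is an isomorphism $V\cong\Ex(V|_Y)$ restricting to the identity over $Y$. Hence restriction to $Y$ is fully faithful on $\Rev^{T+\Gamma}(X)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) We may assume $Z\ne Y$. The strict transform $Z'$ of $Z$ contains a curve which is neither contained in $\Delta'$ nor contracted by $\beta$. By \eqref{eq:blowup} this curve meets $Y'$. So $Z'$ contains a point $\xi$ of codimension one in $Y'$. The map $\cO_{X',\xi}\to B_\xi[[u]]$ is faithfully flat and, by excellence, regular. After this base change the covering becomes $C_\xi[[u]]$. This algebra is \'etale away from $\sigma(\bar\gamma_\xi)=0$, and it is tame along that divisor if $\xi\in T$. Now $\sigma(\bar\gamma_\xi)$ is a unit multiple of $\gamma_\xi$. Near $\xi$, the zero set of $\gamma_\xi$ on $X'$ is $E_\xi$ if $\xi\in\Delta$, is $T$ if $\xi\in T$, and is empty otherwise. The claim follows.

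(b) Put $W=V|_Y$, and view the $K$-algebra $L_V$ of $V$ inside $\widetilde M[1/u]$. Apply Lemma~\ref{lem:integral} to $V$ at $\xi\in X$, with $\Lambda_0=C_\xi$ and $\Lambda_1=M$. For $\phi$ we take restriction to $W$ followed by $\sigma$, and for $\phi'$ the inclusion $P_\xi\subset\widetilde M$. The hypothesis is \eqref{eq:good}. Letting $\xi$ vary, we see that $\cO_V$ maps into $\fA$.

On $\fX$ we have $\cO(Y')\cong\beta^*\cO(N)$, so $H^0(X,\cO_V(jN))$ maps into $R_j$. As $N$ is ample, every element of $L_V$ is the quotient of such a section by a section of $\cO_X(jN)$. Thus $L_V\subset L$, and the two algebras have the same degree over $K$. Restriction is full because $\Ex$ is a functor. It is faithful because the coverings are \'etale at the generic point of $Y$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:smooth}}\label{sec:proof}

It remains to bound the conductor of $\Ex(W)$ along $\Delta$.

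\begin{Proposition}\label{prop:estimate}
There is an effective Cartier divisor $F$, depending only on $X$, $T$ and $\Delta$, with the following property. If $\eps>0$ and $\eps N-F-\Delta$ is nef, then $\Ex(W)$ has ramification bounded by $T+(1+\eps)\Delta$ for every $W$. If $X=\P^n_k$ and $T=0$, one can take $F=0$.
\end{Proposition}

\begin{proof}
Choose an effective ample Cartier divisor $H$ having no component in common with $\Delta$. Choose a separating transcendence basis $x$ which is a coordinate system at every component of $\Delta$. Then choose $F$, having no component in common with $\Delta$, such that for every prime divisor $Z$ and local equation $\alpha$ of $F$ at $Z$:
\begin{itemize}
\item[$(*)$] $\tau_{x,\alpha}$ preserves $\cO_{X,Z}$, and is the identity modulo the maximal ideal if $Z$ is a component of $T+H$.
\end{itemize}
This is a condition at only finitely many $Z$, none of them in $\Delta$. It holds once $\mult_ZF$ is large, by Lemma~\ref{lem:radius}(a) applied to the members of a coordinate system at $Z$. If $X=\P^n_k$ and $T=0$, let $H$ be a hyperplane and $x$ affine coordinates on its complement. Expanding $1/x_1$ and $x_i/x_1$ shows that $(*)$ holds with $\alpha=1$.

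Fix $b\in L$ integral over $X\setminus H$. Such elements generate $L$. We say that an element of $L$ has poles bounded by a divisor at a given prime divisor if this holds for every extension $w$ of the valuation. We first show that there is an integer $j$ such that, for all $\nu$,
\begin{equation}\label{eq:poles}
\begin{gathered}
\partial^{[\nu]}b\text{ has poles bounded by }\beta^*G_\nu\text{ on }X'\setminus\Delta',\\
\text{where }G_\nu=|\nu|(F+\Delta)+j(H+\Delta).
\end{gathered}
\end{equation}

Let $Z$ be a prime divisor of $X$ not in $\Delta$. By $(*)$, Proposition~\ref{prop:extension}(a) and Lemma~\ref{lem:integral}, the map $\tau_{x,\alpha}$ preserves $P_Z$. If $Z$ is a component of $H$, this map also multiplies a uniformizer by a unit. This gives \eqref{eq:poles} at the strict transform of $Z$, as soon as $jH$ bounds the poles of $b$.

Next consider $E_\xi$. Let $\alpha$ be an equation of $F$ at $\xi$, and put $\tau=\tau_{x,\alpha\delta}$. By $(*)$ and normality, $\tau_{x,\alpha}$ preserves $\cO_{X,\xi}$. So $\tau(a)\equiv a$ modulo $\delta\cdot(h)$ for $a\in\cO_{X,\xi}$. In particular $\tau$ multiplies $\gamma$ and $\delta$ by units, and
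\[
\tau(u)=\tau(f)/\tau(\delta)\in(u,h)\,\cO_{X',\xi}[[h]].
\]
Thus $\tau$ extends to homomorphisms $B_\xi[[u]]\to B_\xi[[u,h]]$ and $M[[u]]\to M[[u,h]]$, compatible with $\tau$ on $L$. As $\xi\notin T$, \eqref{eq:good} gives $\sigma(\bar a)=a+\gamma ua'$ with $a'\in B_\xi[[u]]$. Hence
\[
\tau\sigma(\bar a)\equiv a\equiv\sigma(\bar a)\pmod{\gamma\cdot(u,h)}.
\]
Lemma~\ref{lem:integral}, applied to $W$ at $\xi$ with $\phi=\sigma$, $\phi'=\tau\sigma$ and $y=(u,h)$, shows that $\tau$ preserves $C_\xi[[u]]$. By faithful flatness, $L\cap C_\xi[[u]]$ is the integral closure of $\cO_{X',\xi}$ in $L$. So $\tau$ preserves this ring and its localization at $E_\xi$. For $j\gg0$ the latter contains $\delta^jb$. Since $\tau(\delta)/\delta$ is a unit, it then contains $\delta^j(\alpha\delta)^{|\nu|}\partial^{[\nu]}b$ for all $\nu$. This proves \eqref{eq:poles}.

We now cross $\Delta'$. Let $g\in K$ be the $i$-th elementary symmetric function of the conjugates of $\partial^{[\nu]}b$, where $i\ge1$, and assume $g\ne0$. By \eqref{eq:poles} there is a smallest rational number $\mu\ge0$ such that
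\[
\tfrac1i\Div_{X'}g+\beta^*G_\nu+\mu\Delta'\ \ge\ 0.
\]
Suppose $\mu>0$. Then some component $Z'$ of $\Delta'$ is not in the support of this effective $\Q$-Cartier divisor, whose restriction to $Z'$ is therefore effective. Let $Z=\beta(Z')$. By \eqref{eq:blowup} we have $\Delta'|_{Z'}\sim-\beta^*N|_{Z'}$. Intersecting with $(\beta^*N)^{n-2}$ yields
\[
(G_\nu-\mu N)\cdot N^{n-2}\cdot Z\ \ge\ 0.
\]
As $\eps N-F-\Delta$ is nef, we get $\mu\le\eps|\nu|+\mu_0$, with $\mu_0\ge0$ independent of $\nu$ and $i$.

The Newton polygon of the characteristic polynomial now shows that, at every component $Z$ of $\Delta$,
\[
w(\partial^{[\nu]}b)\ \ge\ -\bigl((1+\eps)|\nu|+j+\mu_0\bigr)\mult_Z\Delta.
\]
By Lemma~\ref{lem:radius}(b), $c_Z(\Ex(W))\le(1+\eps)\mult_Z\Delta$. The other prime divisors are covered by Proposition~\ref{prop:extension}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
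The triple $(Y,\Gamma,0)$ is admissible, with $\Delta=\Gamma$. Apply Propositions~\ref{prop:extension} and \ref{prop:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The divisor $\Delta$ has to contain $\Sigma$, so it may have components outside $D$. We remove them by making two choices. For $i=1,2$ choose effective Cartier divisors $D_i\ge D'$ and $J_i$ with $\cO_X(-J_i)\subset I_\Sigma^{l_0}$. Put $\Gamma_i=D_i+J_i$ and $\Delta_i=\Gamma_i+J_i$. As $X$ is normal and $\Sigma$ has codimension $\ge2$, we can arrange that no two of the divisors $D$, $\Delta_1-D'$, $\Delta_2-D'$ have a common component. Put also $\Gamma_3=2\Delta_1+2\Delta_2$ and $J_3=J_1$.

A general hypersurface section $Y$ is integral and normal \cite{Sei}. By Bertini's theorem and Lemma~\ref{lem:bertini}, there is $\kappa_0>0$ such that the three triples $(Y,\Gamma_i,J_i)$ are admissible for general $Y$ of any degree $e\ge\kappa_0$. Enlarging $\kappa_0$, we may assume that Proposition~\ref{prop:estimate} applies to the first two with $\eps=\kappa_0/e\le1$.

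A covering $W\in\Rev^{D|_Y}(Y)$ thus extends to coverings $V_i$ with ramification bounded by $T+(1+\eps)\Delta_i$, for $i=1,2$. Both lie in $\Rev^{T+\Gamma_3}(X)$, on which restriction to $Y$ is fully faithful. So $V_1\cong V_2$, and this covering has ramification bounded by the minimum of the two divisors, which is $D^\eps=T+(1+\eps)D'$.

Let $d_0\ge1$ bound the multiplicities of $D$, put $\kappa=2d_0\kappa_0$, and let $e\ge\kappa$. Then $D^\eps\le D_e\le T+\Gamma_3$, which proves the first assertion. Let $\Pi=\pi_1(Y^{\sm}\setminus\Supp D)$. Full faithfulness means that $\Pi\to\pi_1(X,D_e)$ is surjective. The existence of extensions then means that $\Pi\to\pi_1(Y,D|_Y)$ factors through $\pi_1(X,D_e)$, and indeed through $\pi_1(X,D^\eps)$. This proves the second assertion.

(b) Here $D_e=D$.

(c) As \eqref{eq:main} is surjective, we must show that a representation $\rho$ of $\pi_1(Y,D|_Y)$ of rank $\le r$ factors through $\pi_1(X,D)$. View $\rho$ as a representation of $\pi_1(X,D^\eps)$. If it does not factor, some finite quotient of its image defines a covering $V$ with $c_Z(V)>d=\mult_ZD$ for a component $Z$ of $D'$. By Lemma~\ref{lem:breaks} there is a coordinate system $x$ such that the largest break $\lambda$ of $\rho$ over $K_x$ satisfies
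\[
d<1+\lambda\le(1+\eps)d.
\]
By the Hasse--Arf theorem, the product of a break with its multiplicity is an integer \cite[Prop.~1.9]{Kat}. Hence $1+\lambda\ge d+1/r$. But $\eps d\le\kappa/2e<1/r$, a contradiction.
\end{proof}

\section{The tame fundamental group}\label{sec:tame}

Let $U$ be a smooth quasi-projective variety with function field $K$. A finite \'etale covering of $U$ is \emph{tame} if its pull-back to every smooth curve is tamely ramified at infinity. By \cite[Thm.~1.1]{KSc}, this holds if and only if it is tamely ramified at the boundary divisors of every normal compactification of $U$. The tame coverings are classified by $\pi_1^{\tame}(U)$. We show that one compactification suffices.

\begin{Proposition}\label{prop:detect}
There is a normal projective compactification $X$ of $U$ such that every finite \'etale covering of $U$ which is tamely ramified at the boundary divisors of $X$ is tame.
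\end{Proposition}

\begin{proof}
Let $X_0$ be a normal projective compactification. A divisorial valuation centered outside $U$ becomes a divisor after finitely many blow-ups of its center. So it suffices to find finitely many such valuations which detect tameness.

By de Jong's theorem \cite[Thm.~7.3]{dJ} there are an alteration $X_1\to X_0$, with $X_1$ smooth and projective, and a finite group $G$ of $X_0$-automorphisms of $X_1$, with the following properties. The field $K_0=k(X_1)^G$ is purely inseparable over $K$, and the reduced preimage $D_1$ of $X_0\setminus U$ is a strict normal crossings divisor. Let $\widetilde K$ be the union of the function fields of the connected objects of $\Rev^{D_1}(X_1)$, and let $\widetilde X$ be the normalization of $X_1$ in $\widetilde K$. The group $\Pi=\operatorname{Gal}(\widetilde K/K_0)$ is an extension of $G$ by $\Pi_1=\pi_1(X_1,D_1)$.

We first take the restrictions to $K$ of the valuations of the components of $D_1$. A covering of $U$ which is tame at these is split by $\widetilde K$, so it is given by a finite $\Pi$-set. It is tame at a valuation $v$ if and only if a wild inertia group $Q_v\subset\Pi$ of $v$ acts trivially. It remains to see that the $Q_v$ fall into finitely many conjugacy classes, for then we add one valuation for each class.

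The pro-$p$ group $Q_v$ fixes the center on $\widetilde X$ of an extension of $v$ and acts trivially on its residue field. So it fixes a closed point $\tilde z\in\widetilde X$. Let $z\in X_1$ and $Q\subset G$ be the images of $\tilde z$ and $Q_v$. Consider the reduced locus of $Q$-fixed points which lie on exactly the same components of $D_1$ as $z$, and let $S$ be its connected component containing $z$. Only finitely many pairs $(Q,S)$ occur.

By Abhyankar's lemma \cite[\S2.3]{GM}, the reduced preimage of $S$ in $\widetilde X$ is a limit of finite \'etale coverings of $S$. The group $\Pi_1$ acts transitively on its fibers, with stabilizers of order prime to $p$. The preimage $\Pi_Q$ of $Q$ in $\Pi$ acts on it over $S$. As $S$ is connected, the fibers are isomorphic $\Pi_Q$-sets. So the conjugacy class of the stabilizer $I\subset\Pi_Q$ of $\tilde z$ depends only on $(Q,S)$. Now $I$ is an extension of $Q$ by a group of order prime to $p$, and $Q_v\subset I$ maps onto $Q$. Thus $Q_v$ is a Sylow $p$-subgroup of $I$, and its conjugacy class depends only on $(Q,S)$.
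\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
Let $X$ be as in Proposition~\ref{prop:detect}. Any normal projective compactification dominating $X$ also satisfies the conclusion of that proposition. Let $D$ be the reduced divisorial part of $X\setminus U$. Then $\pi_1(X,D)=\pi_1^{\tame}(U)$. For general $Y$, the boundary divisors of $U\cap Y$ in $Y$ are the components of $D|_Y$. So \eqref{eq:main} factors as
\[
\pi_1(Y,D|_Y)\twoheadrightarrow\pi_1^{\tame}(U\cap Y)\to\pi_1^{\tame}(U).
\]
The composite is an isomorphism by Theorem~\ref{thm:main}(b), hence so are both maps.
\end{proof}

The proof shows that $Y$ again satisfies the conclusion of Proposition~\ref{prop:detect}. By iteration, $U$ contains a smooth closed surface with the same tame fundamental group.

\begin{Remark}\label{rmk:bad}
Let $\Z/p$ act diagonally on $(\P^1)^n$ by $x\mapsto x+1$, with $n\ge3$. Let $X$ be the quotient, and let $U$ be the complement of the image of the unique fixed point. Then $\pi_1(U)=\Z/p$. The corresponding covering is wild on the image of the diagonal, so $\pi_1^{\tame}(U)=1$. A general hypersurface section $Y$ of any degree lies in $U$ and has connected preimage in $(\P^1)^n$. Hence $\pi_1^{\tame}(U\cap Y)=\pi_1(Y)\ne1$.
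\end{Remark}

\section{Failure of the exact Lefschetz theorem}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The upper bound is Theorem~\ref{thm:smooth}(b) with $T=F=0$ and $\eps=d/(e-d)$.

For the lower bound we construct, on a covering of small conductor, an approximate $q$-th root of the equation of $Y$. Let $x_1,\dots,x_n$ be affine coordinates on $X\setminus Z$, and let $s(x)$ be an equation of $Y$. Let $q>e+1$ be a power of $p$. Let $s_0$ be the polynomial whose coefficients are the $q$-th roots of those of $s$. Put $\alpha=(e-1+1/q)/q$, and let $j$ be the largest multiple of $p$ with
\[
1/q+j\alpha\le d-2.
\]
Let $V$ be the covering of $X$, \'etale over $\A^n$, defined by
\[
y_i^q-y_i=x_i\quad(1\le i\le n),\qquad z^p-z=g,\quad\text{where }g=y_1s_0(y)^j.
\]

\emph{Upper bounds for the conductors.} Consider either $V$ at $Z$, or $V|_Y$ at $Y\cap Z$. In both cases a local equation $t$ of $Z$ is a uniformizer, and the $tx_i$ are regular. Let $\tau$ be the Taylor map of a coordinate system at this divisor. Fix an extension $w$ of the valuation and $r\ge2$. Say that an element $b$ has \emph{weight $\le a$} if
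\[
w(b)\ge-a\qquad\text{and}\qquad w_r(\tau b-b)\ge r-2-a.
\]
Since $r\ge2$, such bounds add up in products.

We have $w(x_i)\ge-1$ and $w_r(\tau x_i-x_i)\ge r-2$. Hence $w(y_i)\ge-1/q$, and $\tau y_i-y_i=-\sum_{l\ge0}(\tau x_i-x_i)^{q^l}$ has $w_r\ge r-2$. So $y_1$ has weight $\le1/q$, and
\[
w_r\bigl(\tau s_0(y)-s_0(y)\bigr)\ge r-2-(e-1)/q.
\]
On $X$, it follows that $s_0(y)$ has weight $\le e/q$. On $Y$ we have
\[
s_0(y)^q=s(x+y)=s(x+y)-s(x).
\]
Every monomial on the right involves some $y_i$. So $w(s_0(y))\ge-\alpha$, and $s_0(y)$ has weight $\le\alpha$.

Thus $g$ has weight $\le a$, where $a=(1+je)/q$ on $X$ and $a=1/q+j\alpha$ on $Y$. For $r=2+a$, the series $\tau z-z=-\sum_{l\ge0}(\tau g-g)^{p^l}$ has $w_r\ge0$. By Lemma~\ref{lem:radius}(b),
\[
c_Z(V)\le2+(1+je)/q,\qquad c_{Y\cap Z}(V|_Y)\le d.
\]

\emph{A lower bound.} As $q>e+1$, there is $\lambda\in\F_q^n$ at which the leading form of $y_1s_0(y)$ does not vanish. The pull-back of $V$ to the line $x=\lambda x_0$ contains the covering given by $y=\lambda y_0$, that is, by
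\[
y_0^q-y_0=x_0,\qquad z^p-z=g(\lambda y_0).
\]
At infinity the first step has the single break $1$, and Herbrand function $v\mapsto1+(v-1)/q$ for $v\ge1$. The polynomial $g(\lambda y_0)$ has degree $je+1$, which is prime to $p$, so the second step has break $je+1$. The Galois closure of the tower therefore has a break at $1+je/q$. The line is transversal to $Z$, so Lemmas~\ref{lem:breaks} and \ref{lem:pullback} give $c_Z(V)\ge2+je/q$.

\emph{Conclusion.} As $q\to\infty$ we have $j/q\to(d-2)/(e-1)$, and so
\[
c_Z(V)\longrightarrow2+\frac{(d-2)e}{e-1}=d+\frac{d-2}{e-1}.
\]
The limit lies strictly between $d$ and $d+1$. By Theorem~\ref{thm:smooth}(a), restriction to $Y$ is fully faithful on $\Rev^{(d+1)Z}(X)$, since $e>d+1$. For large $q$, the covering $V|_Y\in\Rev^{D|_Y}(Y)$ therefore has no extension with ramification bounded by $d'Z$ if $d'<c_Z(V)$. This gives the lower bound for $d'$. In particular the surjection \eqref{eq:main} is not injective.
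\end{proof}

\section{Comments}\label{sec:comments}

The monodromy groups in Section~\ref{sec:counter} are metabelian $p$-groups. So the theorem of Kerz and Saito already fails at the next step of the derived series. The same examples show that the degree in Theorem~\ref{thm:main}(c) has to grow with the rank. We have not determined the exact value of $d'$ in Theorem~\ref{thm:counter}, nor whether \eqref{eq:main} is an isomorphism there when $d=2$.

\medskip

Unlike \cite{EK}, we work over an algebraically closed field. If $X$, $D$ and $Y$ are defined over a perfect field, and $Y$ is as in Theorem~\ref{thm:main} over its algebraic closure, then the extensions in (a) descend, because they are unique. Imperfect fields are not treated. Finally, when $X$ is singular or $T$ does not have strict normal crossings, our proof needs $Y$ of large degree even in the tame case. We do not know whether Theorem~\ref{thm:main}(b) holds for a general hyperplane section in an arbitrary projective embedding.

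\end{document}
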